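\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{assum}[thm]{Assumption}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\tr}{tr}
\newcommand{\bnk}{\mathscr{B}_n^k}
\newcommand{\bt}{\mathscr{B}_2^k}
\newcommand{\ov}[1]{\,\overline{\!#1}}
\newcommand{\wt}{\widetilde}
\newcommand{\rel}[1]{\stackrel{(\ref{#1})}{=}}

\begin{document}

\title[The freeness of $\bt$]{A short proof of the freeness of the two string cyclotomic BMW algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two string cyclotomic Birman-Murakami-Wenzl (or BMW) algebra $\bt$ was shown by Wilcox and Yu
to be free of rank $3k^2$ exactly when its parameters are admissible, provided $q-q^{-1}$ is not a
zero divisor. We give a short self-contained proof, with the same basis and over the same rings.
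A trace identity yields a module of rank $k$, and a rescaling of the parameters reduces the
linear independence of the non-braid basis elements to the invertibility of a triangular matrix.
\end{abstract}
\maketitle

\section{Introduction}

The BMW algebras of Birman and Wenzl \cite{BW89} and Murakami \cite{M87} are the algebraic
counterpart of the Kauffman link polynomial. H\"aring-Oldenburg \cite{HO01} defined their
cyclotomic analogues $\bnk$ by adjoining a type $B$ braid generator $Y$ which satisfies a
polynomial of degree $k$. Factoring out the non-braid generators of $\bnk$ leaves the
Ariki-Koike algebra \cite{AK94}.

For arbitrary parameters the ideal generated by the non-braid elements may collapse, and this is
visible already on two strings. Assuming that $q-q^{-1}$ is not a zero divisor, Wilcox and Yu
\cite{WY06} found explicit ``admissibility'' equations which hold if and only if $\bt$ is free of
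rank $3k^2$, and showed that
\[
  \mathcal{S}=\{Y^ieY^j,\ Y^iXY^j,\ XY^iXY^j\mid 0\le i,j<k\}
\]
is then a basis. Their proof, which completes an argument of \cite{HO01}, has two main steps.
They construct a module $V$ of rank $k$, using three inductions to establish the braid relation.
They then write down operators on a free module of rank $3k^2$ and verify each defining relation
on it. We replace the three inductions by the fact that a commutator has trace zero. We avoid the
module of rank $3k^2$ by showing that, once the parameters are rescaled by an indeterminate $t$,
the elements $Y^ieY^j$ already act independently on $V$; this can be read off at $t=0$. What is
left is the Ariki-Koike quotient, for which a pair of $2\times2$ matrices suffices.

Section 2 defines $\bt$ and shows that $\mathcal{S}$ spans it. Section 3 restates admissibility as
the vanishing of one element and constructs $V$ (see Lemma \ref{lem:V}). Section 4 proves that
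$\mathcal{S}$ is a basis (Theorem \ref{thm:basis}), and deduces the regular representation and the
converse (Corollary \ref{cor:equiv}). No result of the papers cited is assumed. However, the
module $V$ and the preparatory calculations in Lemmas \ref{lem:g}, \ref{lem:span} and \ref{lem:G}
come from \cite{WY06}, following \cite{HO01}, and are repeated for completeness.

Other proofs of freeness treat all $n$, and use correspondingly heavier tools. Goodman and
Hauschild Mosley \cite{GH1,GH2} use tangles and the Jones basic construction. Rui and Xu
\cite{RX09} construct seminormal representations in the manner of \cite{AMR06}, under a condition
which Goodman \cite{G10} proved equivalent to admissibility. Wilcox and Yu \cite{WY09} use a
nondegenerate Markov trace, and also allow $q-q^{-1}$ to be a zero divisor, which we do not.
For the cyclotomic Kauffman category there is a basis theorem of Gao, Rui and Song \cite{GRS22},
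and Savage and Webster \cite{SW} derive the constraints on the parameters by generating functions.
Proving independence over a larger ring and then specialising is a standard device, used for
example in \cite{AMR06,GH2,WY09}. The rescaling in Lemma \ref{lem:deform} lets us do this
with no generic ground ring, no roots of the polynomial and no semisimplicity.
The trace argument is of a kind familiar for commutators of rank one, as in the matrix description
of the Hilbert scheme of points in the plane \cite[Chapter 2]{N99}.

\section{The Cyclotomic BMW algebra $\bt$}

\begin{defn}\label{defn:bt}
Let $k\ge1$, and let $R$ be a commutative ring with parameters
$q,\lambda,q_0,\ldots,q_{k-1},A_0,\ldots,A_{k-1}$, of which $q$, $\lambda$ and $q_0$ are units.
Put $\delta=q-q^{-1}$, $q_k=-1$ and $f(y)=\sum_{l=0}^kq_ly^l$, and suppose that
\begin{equation}\label{eqn:ring}
  \lambda^{-1}=\lambda-\delta+\delta A_0.
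\end{equation}
The \textbf{\emph{cyclotomic BMW algebra}} $\bt=\bt(R)$ is the unital $R$-algebra with generators
$X^{\pm1}$, $Y^{\pm1}$, $e$ and relations
\begin{align}
  f(Y)&=0, \label{eqn:f}\\
  X^{-1}&=X-\delta+\delta e, \label{eqn:skein}\\
  XYXY&=YXYX, \label{eqn:braid}\\
  Xe&=\lambda e=eX, \label{eqn:xe}\\
  YXYe&=\lambda^{-1}e=eYXY, \label{eqn:yxye}\\
  eY^le&=A_le\qquad\text{for }0\le l<k. \label{eqn:eye}
\end{align}
\end{defn}

We keep the standing hypothesis of \cite{WY06}.

\begin{assum}\label{ass:delta}
Multiplication by $\delta$ is injective on $R$.
\end{assum}

By (\ref{eqn:f}) and (\ref{eqn:skein}), the elements $X$, $Y$ and $e$ already generate $\bt$.
Reversing words preserves the relations, and so defines an anti-involution $^*$ fixing these three
elements. Since $\bt$ is given by a presentation, $\bt(R')\cong R'\otimes_R\bt(R)$ whenever
$R\to R'$ is a ring homomorphism respecting the parameters.

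Define Laurent polynomials $g_0,\ldots,g_k$ and $G$ in $R[y^{\pm1}]$ by
\begin{equation}\label{eqn:rec}
  g_0=\lambda,\qquad yg_{l+1}=g_l-\delta y^l+\delta A_l,\qquad G=\sum_{l=0}^kq_lg_l.
\end{equation}
The next lemma applies in particular to $v=e$.

\begin{lemma}\label{lem:g}
Suppose that an element $v$ of a $\bt$-module satisfies
\begin{equation}\label{eqn:v}
  Xv=\lambda v,\qquad YXYv=\lambda^{-1}v,\qquad eY^lv=A_lv\quad\text{for }0\le l<k.
\end{equation}
Then $XY^lv=g_l(Y)v$ for $0\le l\le k$, and $G(Y)v=0$.
\end{lemma}

\begin{proof}
The element $XYXY$ fixes $v$ and commutes with $Y$ by (\ref{eqn:braid}), so it fixes $Y^lv$.
Hence for $0\le l<k$,
\[
  YXY^{l+1}v=X^{-1}Y^lv\rel{eqn:skein}XY^lv-\delta Y^lv+\delta A_lv.
\]
This is the recursion (\ref{eqn:rec}), which proves the first assertion. It follows that
$G(Y)v=Xf(Y)v=0$.
\end{proof}

\begin{lemma}\label{lem:span}
The two-sided ideal $I$ generated by $e$ is spanned by the $Y^ieY^j$ with $0\le i,j<k$, and
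$\bt$ is spanned by $\mathcal{S}$.
\end{lemma}

\begin{proof}
Let $P$ be the subalgebra spanned by $1,Y,\ldots,Y^{k-1}$; a product of submodules will mean the
span of the products. By Lemma \ref{lem:g} and (\ref{eqn:eye}), $Pe$ is a left ideal.
Applying $^*$ shows that $eP$ is a right ideal, so $I=PeP$.

The span of $\mathcal{S}$ is thus $N=I+PXP+XPXP$, and $eN\subseteq I\subseteq N$. From
$X^2=1+\delta X-\delta\lambda e$ we get $1\in N$ and $XN\subseteq N$. Finally, $XYX$ commutes with
each $p\in P$, so $YXpX^{-1}=X^{-1}pXY$, and therefore
\begin{equation}\label{eqn:Yw}
  YXpX\rel{eqn:skein}(X-\delta+\delta e)pXY+\delta YXp-\delta YXpe.
\end{equation}
As $NP\subseteq N$, this gives $YN\subseteq N$. So $N$ is a left ideal containing $1$.
\end{proof}

\section{Construction of $V$}

Let $V=R[y]/(f)$, with $R$-basis $v_l=y^l$ for $0\le l<k$. Because $q_0$ is a unit, $y$ is
invertible in $V$, and we may regard the $g_l$ and $G$ as elements of $V$. We first check that the
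equations of Wilcox and Yu say precisely that $G$ vanishes there.

\begin{defn}\label{defn:adm} (Definition 3.1 of Wilcox and Yu \cite{WY06})
Let $z=\lceil k/2\rceil$ and $\epsilon=2z-k$, and for $1\le l<k$ put
\begin{align*}
  \beta&=q_0\lambda-q_0^{-1}\lambda^{-1}+(1-\epsilon)\delta,\\
  h_l&=\lambda^{-1}(q_l+q_0^{-1}q_{k-l})\\
     &\qquad+\delta\Bigg[\sum_{r=1}^{k-l}q_{r+l}A_r
      -\sum_{i=\max(l+1,z)}^{\lfloor(l+k)/2\rfloor}q_{2i-l}
      +\sum_{i=\lceil l/2\rceil}^{\min(l,z-1)}q_{2i-l}\Bigg].
\end{align*}
Parameters as in Definition \ref{defn:bt} are \textbf{\emph{admissible}} if $\beta$ and all the
$h_l$ are zero.
\end{defn}

\begin{lemma}\label{lem:G}
The parameters are admissible if and only if $G=0$ in $V$.
\end{lemma}

\begin{proof}
The elements $1,y^{-1},\ldots,y^{1-k}$ form a basis of $V$, so it is enough to show that
$G=\beta+\sum_{l=1}^{k-1}h_ly^{-l}$ in $V$. By (\ref{eqn:ring}) and (\ref{eqn:rec}),
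\[
  g_j=\lambda^{-1}y^{-j}+\delta\sum_{i=1}^{j-1}(A_{j-i}y^{-i}-y^{j-2i})
  \qquad\text{for }1\le j\le k.
\]
Therefore
\[
  G=q_0\lambda+\lambda^{-1}\sum_{j=1}^kq_jy^{-j}
    +\delta\sum_{l=1}^{k-1}\sum_{r=1}^{k-l}q_{r+l}A_ry^{-l}
    -\delta\sum_{i=1}^{k-1}\sum_{j=i+1}^kq_jy^{j-2i}.
\]
In the first sum substitute $q_ky^{-k}=q_0^{-1}\sum_{l=0}^{k-1}q_{k-l}y^{-l}$, which holds because
$y^{-k}f=0$. Using $y^{-2i}f=0$ for $1\le i<z$, rewrite the last term as
\[
  -\delta\sum_{i=z}^{k-1}\sum_{j=i+1}^kq_jy^{j-2i}
  +\delta\sum_{i=1}^{z-1}\sum_{j=0}^iq_jy^{j-2i}.
\]
Here $l=2i-j$ always lies between $0$ and $k-1$. The value $l=0$ occurs only when $k$ is even and
$(i,j)=(z,k)$, where it contributes $\delta$. For fixed $l\ge1$, the ranges of $i$ in the two double
sums are those in the definition of $h_l$. Thus the coefficient of $1$ in $G$ is $\beta$, and that
of $y^{-l}$ is $h_l$.
\end{proof}

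Let $\ov{Y}$ be multiplication by $y$ on $V$, and define linear maps $\ov{X},\ov{E}:V\to V$ by
\[
  \ov{X}v_l=g_l,\qquad \ov{E}v_l=A_lv_0\qquad\text{for }0\le l<k.
\]

\begin{lemma}\label{lem:V} (cf.\ Lemma 3.4 of Wilcox and Yu \cite{WY06})\\
If the parameters are admissible, then $V$ is a $\bt$-module on which $X$, $Y$ and $e$ act as
$\ov{X}$, $\ov{Y}$ and $\ov{E}$.
\end{lemma}

\begin{proof}
Relation (\ref{eqn:f}) is clear. The image of $\ov{E}$ lies in $Rv_0$, which gives (\ref{eqn:eye})
and $\ov{X}\ov{E}=\lambda\ov{E}$. Since $G=0$ in $V$, the formula $\ov{X}y^l=g_l$ remains true for
$l=k$. So (\ref{eqn:rec}), read on the basis $v_0,\ldots,v_{k-1}$, says that
\begin{equation}\label{eqn:W}
  W:=\ov{Y}\ov{X}\ov{Y}=\ov{X}-\delta+\delta\ov{E}.
\end{equation}

Consider $D=\ov{E}\ov{X}-\ov{X}\ov{E}$, whose image lies in $Rv_0$. With $T=\ov{X}\ov{Y}\ov{X}$
we have
\[
  \delta D\rel{eqn:W}W\ov{X}-\ov{X}W=\ov{Y}T-T\ov{Y}.
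\]
Multiplying by $\ov{Y}^l$ and taking traces gives $\delta\tr(D\ov{Y}^l)=0$, so $\tr(D\ov{Y}^l)=0$
by Assumption \ref{ass:delta}. But the matrix of $D\ov{Y}^l$ is zero outside the row indexed by
$v_0$, and hence
\[
  Dv_l=D\ov{Y}^lv_0=\tr(D\ov{Y}^l)\,v_0=0.
\]
Thus $D=0$. This completes (\ref{eqn:xe}) and shows that $W\ov{X}=\ov{X}W$, which is
(\ref{eqn:braid}).

By (\ref{eqn:braid}), $W\ov{X}$ commutes with $\ov{Y}$. It also fixes $v_0$, since
$W\ov{X}v_0=\lambda(\lambda-\delta+\delta A_0)v_0=v_0$. It therefore fixes every $v_l$, and so
$W=\ov{X}^{-1}$. Now (\ref{eqn:W}) is relation (\ref{eqn:skein}), and (\ref{eqn:yxye}) follows from
(\ref{eqn:xe}).
\end{proof}

\section{Constructing a Basis of $\bt$}

It remains to show that $\mathcal{S}$ is linearly independent. We begin with the quotient $\bt/I$,
where this is a form of the two string case of the basis theorem of Ariki and Koike \cite{AK94}.
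The module in the following proof is the quotient $\Xi/\Xi_0$ of the module of
\cite[Section 4]{WY06}, in coordinates which make $Y$ triangular.

\begin{lemma}\label{lem:hecke}
The elements $Y^iXY^j$ and $XY^iXY^j$ with $0\le i,j<k$ are linearly independent modulo $I$.
\end{lemma}

\begin{proof}
Let $Q=R[x,y]/(f(x),f(y))$, which has basis $\{x^iy^j\mid 0\le i,j<k\}$, and let $\pi:Q\to Q$ be
the substitution $p(x,y)\mapsto p(y,y)$. As operators on $Q$ we have $\pi^2=\pi$ and
$\pi x=\pi y=y\pi$, and the image of $\pi-1$ lies in $(x-y)Q$. We claim that $\bt/I$ acts on the
column vectors $Q^2$, with $X$ and $Y$ acting as
\[
  X'=\begin{pmatrix}\delta&1\\1&0\end{pmatrix}
  \qquad\text{and}\qquad
  Y'=\begin{pmatrix}x&\delta x(\pi-1)\\0&y\end{pmatrix}.
\]
Since $e$ acts as zero, only (\ref{eqn:f})--(\ref{eqn:braid}) need checking, and
(\ref{eqn:skein}) is the identity $X'(X'-\delta)=1$. Next,
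\[
  (Y'X')^2=\begin{pmatrix}\delta x\pi&x\\y&0\end{pmatrix}^2
  =xy\begin{pmatrix}1+\delta^2\pi&\delta\pi\\\delta\pi&1\end{pmatrix}
  =xy(1+\delta\pi X')
\]
commutes with $X'$, and cancelling $X'$ on the right gives (\ref{eqn:braid}). The triangular matrix
$f(Y')$ has zero diagonal, and its corner entry is $\delta x\,d\,(\pi-1)$, where $d$ is the
polynomial $(f(x)-f(y))/(x-y)$. This entry vanishes because $d$ annihilates $(x-y)Q$. So
(\ref{eqn:f}) holds, $Y'$ is in particular invertible, and the claim is proved.

Now $Y^iXY^j$ and $XY^iXY^j$ send the vector $(0,1)^{\mathsf T}$ to $(x^iy^j,0)^{\mathsf T}$ and
$(\delta x^iy^j,x^iy^j)^{\mathsf T}$, and these vectors form a basis of $Q^2$.
\end{proof}

We shall test the elements $Y^ieY^j$ on $V$. Extend the sequence $A_0,\ldots,A_{k-1}$ by
\begin{equation}\label{eqn:A}
  A_{n+k}=\sum_{i=0}^{k-1}q_iA_{n+i}\qquad\text{for }n\ge0,
\end{equation}
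so that $\ov{E}y^n=A_nv_0$ for all $n\ge0$, and let $H=(A_{j+l+1})_{0\le j,l<k}$. The rows of $H$
may be linearly dependent, but a rescaling removes the dependence.

\begin{lemma}\label{lem:deform}
Suppose that the parameters of $R$ are admissible and that $\delta$ is a unit. Then
$\wt R=R[t^{\pm1}]$ has admissible parameters, with the same $q$, which specialise to those of $R$
at $t=1$, and whose matrix $\wt H$ has linearly independent rows.
\end{lemma}

\begin{proof}
Put
\[
  \wt\lambda=t^{-1}\lambda,\qquad \wt q_i=tq_i\quad(0\le i<k),\qquad
  \wt A_0=1+\delta^{-1}(t\lambda^{-1}-t^{-1}\lambda).
\]
Then (\ref{eqn:ring}) holds, and $\wt\beta=\beta=0$ because $\wt q_0\wt\lambda=q_0\lambda$.
As $q_k=-1$, the equation $h_l=0$ expresses $A_{k-l}$ as a polynomial with integer coefficients in
\[
  A_1,\ldots,A_{k-l-1},\quad q_0,\ldots,q_{k-1},\quad
  \delta^{-1},\quad\lambda^{-1},\quad(q_0\lambda)^{-1}.
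\]
We may therefore define $\wt A_1,\ldots,\wt A_{k-1}$ in turn by the equations
$\wt h_{k-1}=0$, \dots, $\wt h_1=0$, and they lie in $R[t]$. The new parameters are admissible,
and they specialise to the old ones at $t=1$ since the old ones obey the same formulas.

Recursion (\ref{eqn:A}) now reads $\wt A_{n+k}=t\sum_{i=0}^{k-1}q_i\wt A_{n+i}$. Hence
$\wt A_n\in R[t]$ for all $n\ge1$, and modulo $t$ we have
\[
  \wt A_k\equiv-\delta^{-1}q_0\lambda,\qquad \wt A_n\equiv0\quad\text{for }n>k.
\]
So at $t=0$ the matrix $\wt H$ has units on its antidiagonal and zeros below it, and is
invertible. A nontrivial relation among the rows of $\wt H$ could be multiplied by a power of $t$
so that its coefficients lie in $R[t]$ and are not all divisible by $t$. Setting $t=0$ would then
give a contradiction.
\end{proof}

\begin{thm}\label{thm:basis} (Theorem 4.3 of Wilcox and Yu \cite{WY06})\\
Let $R$ be as in Definition \ref{defn:bt} and Assumption \ref{ass:delta}, with admissible
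parameters. Then $\bt(R)$ is a free $R$-module of rank $3k^2$, with basis
\[
  \mathcal{S}=\{Y^ieY^j,\ Y^iXY^j,\ XY^iXY^j\mid 0\le i,j<k\}.
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:span} we need only prove linear independence. A linear relation in $\bt(R)$
gives one in $\bt(R[\delta^{-1}])$, and $R$ embeds in $R[\delta^{-1}]$, so we may assume that
$\delta$ is a unit. Then $\bt(R)\cong R\otimes_{\wt R}\bt(\wt R)$ with $\wt R$ as in Lemma
\ref{lem:deform}, and a basis remains a basis after base change. Replacing $R$ by $\wt R$, we may
thus assume that the rows of $H$ are linearly independent.

By Lemma \ref{lem:hecke}, any linear relation among the elements of $\mathcal{S}$ has the form
$\sum_{i,j}a_{ij}Y^ieY^j=0$. Applying it to $y^{l+1}$ in the module $V$ of Lemma \ref{lem:V} gives
\[
  \sum_{i=0}^{k-1}\Bigg(\sum_{j=0}^{k-1}a_{ij}A_{j+l+1}\Bigg)v_i=0\qquad\text{for }0\le l<k.
\]
That is, the matrix product $(a_{ij})H$ is zero, and so every $a_{ij}$ is zero.
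\end{proof}

\begin{cor}\label{cor:ideal} (cf.\ Corollary 4.4 of Wilcox and Yu \cite{WY06})\\
Suppose the parameters are admissible, and make $V\otimes_RV$ a $\bt$-bimodule by
$a(v\otimes v')b=av\otimes b^*v'$. Then $v_i\otimes v_j\mapsto Y^ieY^j$ is a bimodule isomorphism
onto $I$. In particular, the left module $I$ is the direct sum of the $k$ submodules $\bt eY^j$
with $0\le j<k$, each isomorphic to $V$.
\end{cor}

\begin{proof}
The map is bijective by Lemma \ref{lem:span} and Theorem \ref{thm:basis}. It respects the left
action by (\ref{eqn:f}), (\ref{eqn:eye}) and Lemma \ref{lem:g}, and hence the right action by
applying~$^*$.
\end{proof}

\noindent\textbf{Remark:} We also recover the explicit regular representation. Write
$v_{ij}=Y^ieY^j$, $u_{ij}=Y^iXY^j$ and $w_{ij}=XY^iXY^j$. Corollary \ref{cor:ideal} gives the action
on the $v_{ij}$, while the defining relations and (\ref{eqn:Yw}) give
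\begin{align*}
  eu_{ij}&=v_{00}Y^iXY^j, & ew_{ij}&=\lambda eu_{ij},\\
  Xu_{ij}&=w_{ij}, & Xw_{ij}&=u_{ij}+\delta w_{ij}-\delta\lambda eu_{ij},\\
  Yu_{ij}&=u_{i+1,j}, & Yw_{ij}&=X^{-1}u_{i,j+1}+\delta u_{1,i+j}-\delta YXv_{ij}.
\end{align*}
In \cite{WY06} these formulas define operators on a free module $\Xi$ of rank $3k^2$. Theorem
\ref{thm:basis} identifies them with left multiplications in $\bt$. So they satisfy the defining
relations, which is \cite[Theorem 4.2]{WY06}, and $\Xi\cong\bt$ as $\bt$-modules.

\begin{cor}\label{cor:equiv} (cf.\ Corollary 4.5 of Wilcox and Yu \cite{WY06})\\
For $R$ as in Definition \ref{defn:bt} and Assumption \ref{ass:delta}, each of the following
conditions implies the others.
\begin{enumerate}
\item[(a)] The $R$-module $\bt$ is free of rank $3k^2$.
\item[(b)] The elements $e,Ye,\ldots,Y^{k-1}e$ are linearly independent over $R$.
\item[(c)] Some $\bt$-module has an $R$-basis $v,Yv,\ldots,Y^{k-1}v$ with $v$ satisfying
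  (\ref{eqn:v}). (By Lemma \ref{lem:g}, the generators then act by the matrices of
  $\ov{X}$, $\ov{Y}$ and $\ov{E}$.)
\item[(d)] The parameters are admissible.
\end{enumerate}
\end{cor}

\begin{proof}
Over a commutative ring, $3k^2$ elements spanning a free module of rank $3k^2$ form a basis, so (a)
implies (b) by Lemma \ref{lem:span}. Given (b), the left ideal $Pe$ with $v=e$ satisfies (c).
Given (c), the map $p\mapsto p(Y)v$ is injective on $V$ and kills $G$ by Lemma \ref{lem:g}, so (d)
holds by Lemma \ref{lem:G}. Theorem \ref{thm:basis} leads from (d) back to (a).
\end{proof}

\end{document}
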